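\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Unsolvability of the realisation problem]{The realisation problem for smooth group actions on $4$-manifolds is unsolvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold. The realisation problem asks whether a given action of a group on $H^2(X,\Z)$, or a given homomorphism to the mapping class group of $X$, comes from an action on $X$ by diffeomorphisms. We prove a dichotomy: either every homomorphism from a finitely presented group to the mapping class group lifts, or no algorithm can tell which ones do. The second alternative holds for the $K3$ surface, even for homomorphisms with image of order two that are all realised by homeomorphisms. The problem is also unsolvable for faithful actions on $H^2(X,\Z)$. We prove this for finitely generated groups on $K3$, and on larger simply-connected manifolds for finitely presented groups which are all continuously realisable, or all torsion-free. Finally, we construct actions of irreducible lattices of real rank two on $K3$ by homeomorphisms which are faithful on cohomology.
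\end{abstract}

\maketitle

\section{Introduction}

For a closed hyperbolic surface, finite groups of mapping classes always lift to groups of diffeomorphisms \cite{ker}, while in high genus the whole mapping class group lifts neither to diffeomorphisms \cite{mor} nor to homeomorphisms \cite{mar}. Baraglia \cite{bar} formulated the corresponding problem for a closed oriented smooth $4$-manifold $X$. Write $\Aut(H^2(X,\Z))$ for the group of isometries of the intersection form. We call a homomorphism $\rho : G \to \Aut(H^2(X,\Z))$ {\em smoothly realisable} if it is induced by an action of $G$ on $X$ by orientation preserving diffeomorphisms. We define {\em continuously realisable} in the same way, and apply both terms to a subgroup by considering its inclusion. The realisation problem is then: {\em which actions of finitely generated groups on $H^2(X,\Z)$ are smoothly realisable?} Replacing $\Aut(H^2(X,\Z))$ by $\pi_0(\Diff^+(X))$ gives the Nielsen lifting problem.

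Many obstructions are known. Nakamura \cite{nak} and Baraglia \cite{bar} obtained them from families Seiberg-Witten theory, and Kato \cite{kato} from an equivariant $10/8$-inequality. The Nielsen problem has a negative answer for $K3$ \cite{bk,fl}, for spin manifolds of non-zero signature containing a sphere of square $\pm 2$ \cite{kon}, and for $\# p\CP^2 \# q\overline{\CP^2}$ with $p+q \ge 4$ \cite{bar2}. More recent work treats definite manifolds \cite{pes}, homotopy coherent actions \cite{ls} and homotopy $4$-spheres \cite{sad}. One might hope that enough obstructions and constructions would eventually combine into an effective criterion. We show that this cannot happen. In fact a single failure of lifting on $X$ makes the whole lifting problem on $X$ unsolvable.

The method is as follows. Suppose that a homomorphism from a finitely presented group $B$ to $\pi_0(\Diff^+(X))$ does not lift. If we choose diffeomorphisms for the generators of $B$, the relators become diffeomorphisms isotopic to the identity. We loosen the presentation of $B$, asking only that each relator be a product of a fixed number of conjugates of an element $\hat w$ of an auxiliary group $H$, and of its inverse. If $\hat w = 1$, nothing has changed and there is still no lift. If $\hat w$ acts non-trivially in some smooth action of $H$, the loosened relations can be solved. So we need a finitely presented group in which these two possibilities cannot be separated by an algorithm. The analogous statement for actions on finite sets is a theorem of Slobodskoi, but large finite groups need not act on $X$. The key step, Proposition \ref{p:separate}, converts an arbitrary finite quotient into a smooth action, using two commuting free groups acting on $\R^2 \times \R^2$.

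\begin{theorem}\label{t:main}
Let $X$ be a closed, connected, oriented, smooth $4$-manifold. Suppose that $B$ is a finitely presented group and that $\rho : B \to \pi_0(\Diff^+(X))$ does not lift to $\Diff^+(X)$. Then there is no algorithm which takes a finite presentation of a group $G$ and a homomorphism $\pi : G \to B$, and decides whether $\rho \circ \pi$ lifts to $\Diff^+(X)$.

If the action of $B$ on $H^2(X,\Z)$ is not smoothly realisable, then neither is there an algorithm which decides whether the resulting action of $G$ on $H^2(X,\Z)$ is smoothly realisable.
\end{theorem}

Here $\pi$ is given by words in the generators of $B$. Thus on every $X$ the lifting problem for finitely presented groups is either trivial or unsolvable. It is unsolvable for all the manifolds of \cite{bk,fl,kon,bar2} listed above.

The homomorphisms used to prove Theorem \ref{t:main} have large kernels. By different constructions we show that the problem is also unsolvable for subgroups of $\Aut(H^2(X,\Z))$, given by finite lists of integer matrices. We highlight three results.

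\begin{theorem}\label{t:k3}
Let $X$ be the $K3$ surface.
\begin{itemize}
\item[(i)] There is an involution $f$ of $H^2(X,\Z)$ such that every homomorphism $G \to \{1,f\}$ is continuously realisable, but no algorithm decides, from a finite presentation of $G$ and such a homomorphism, whether it is smoothly realisable.
\item[(ii)] No algorithm decides whether a finitely generated subgroup of $\Aut(H^2(X,\Z))$ is smoothly realisable.
\end{itemize}
\end{theorem}

In the next two statements, a {\em computable sequence} of subgroups is one whose finite generating sets are produced by an algorithm. We write $E_8$ for the closed simply-connected topological $4$-manifold with intersection form $E_8$.

\begin{theorem}\label{t:top}
There is an integer $g$ with the following property. Let $b \ge 1$ and $a \ge g+3b$, and let $X = \# a(S^2 \times S^2) \# 2b(-E_8)$, with the smooth structure $\#(a-3b)(S^2 \times S^2) \# b(K3)$. Then $\Aut(H^2(X,\Z))$ contains a computable sequence of subgroups $G_n$ such that:
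\begin{itemize}
\item[(i)] $G_n$ is finitely presented, and each of its elements is induced by a diffeomorphism.
\item[(ii)] The set of $n$ for which $G_n$ is smoothly realisable is not recursive. For $n$ outside this set, $G_n$ is not smoothly realisable for any smooth structure on $X$.
\item[(iii)] Every $G_n$ is continuously realisable.
\end{itemize}
\end{theorem}

So the unsolvability belongs to the smooth category. It is also not caused by torsion:

\begin{theorem}\label{t:tf}
For suitable $p$ and $q$, the manifold $X = \# p\CP^2 \# q\overline{\CP^2}$ has a computable sequence of torsion-free subgroups $G_n \subset \Aut(H^2(X,\Z))$ satisfying {\rm (i)} and {\rm (ii)} of Theorem \ref{t:top}.
\end{theorem}

Theorem \ref{t:k3}(ii) rests on a smooth action on $K3$ of a reducible lattice in $SL_2(\R) \times SL_2(\R)$. Irreducible lattices are much more rigid; see for instance \cite{bfh}. Our last result shows that they can nevertheless be realised continuously.

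\begin{theorem}\label{t:lattice}
Let $q$ be an integral quadratic form of signature $(2,2)$, and let $\Gamma = (SO(q,\Z) \cap SO(q,\R)^0)/\{\pm 1\}$. Then $\Gamma$ acts on the $K3$ surface by homeomorphisms, and the induced action on $H^2$ is faithful.
\end{theorem}

The group $\Gamma$ is a lattice in $PSL_2(\R) \times PSL_2(\R)$. It is irreducible if the discriminant of $q$ is not a square, and cocompact if $q$ is anisotropic. Both conditions hold for $x_1^2+x_2^2-3x_3^2-21x_4^2$. We know of no earlier action of an irreducible higher rank lattice on a closed simply-connected $4$-manifold with infinite image in $\Aut(H^2)$. The blown-up torus actions of Katok and Lewis \cite{kl} are on manifolds with infinite fundamental group.

These results have limits. We prove no new gauge-theoretic obstruction, but use those of \cite{bar,bk,fl,kon}. The theorems leave open the realisation problem for finite or abelian groups $G$. We have not been able to decide whether the action on $H^2$ in Theorem \ref{t:lattice} is smoothly realisable for irreducible $\Gamma$. On the algebraic side, we rely on the fibre products of Mihailova \cite{mih} and on Bridson's work \cite{bri}, which obtains other unsolvability results for subgroups of mapping class groups of surfaces.

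The paper is organised as follows. In Section \ref{sec:fibre} we construct the smooth actions needed for Theorem \ref{t:main}, which is proved in Section \ref{sec:main}. Section \ref{sec:faithful} develops a method for faithful actions. In Section \ref{sec:appl} we prove Theorems \ref{t:k3}--\ref{t:tf}, and in Section \ref{sec:lattice} we prove Theorem \ref{t:lattice}.

Throughout, $[u,v] = uvu^{-1}v^{-1}$. We identify $H^2$ with $H_2$ by Poincar\'e duality and write $f_*$ for the isometry induced by $f$. We write $\Diff_0(X)$ for the identity component of $\Diff(X)$. For an open manifold $U$, $\Diff_c(U)$ is the group of diffeomorphisms joined to the identity by a compactly supported isotopy.

\section{Fibre products and their actions}\label{sec:fibre}

\subsection{The auxiliary group}

We start from the following theorem.

\begin{theorem}[Slobodskoi \cite{slo}, Kharlampovich \cite{kha}; see {\cite[\S 2]{bw}}]\label{t:slo}
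There is a finitely presented group $Q = \langle x_1,\dots,x_k \mid r_1,\dots,r_l \rangle$ for which the two sets of words
\begin{align*}
S_0 &= \{ w \mid w = 1 \text{ in } Q \},\\
S_1 &= \{ w \mid w \neq 1 \text{ in some finite quotient of } Q \}
\end{align*}
are recursively inseparable. That is, no recursive set contains $S_1$ and is disjoint from $S_0$.
\end{theorem}

Let $F$ be the free group on $x_1,\dots,x_k$, and let $M \subset F \times F$ be generated by the elements $(x_i,x_i)$ and $(r_j,1)$. This is Mihailova's fibre product \cite{mih}. Conjugating the $(r_j,1)$ by diagonal elements shows that $M$ consists of the pairs $(u,v)$ with $u = v$ in $Q$. Define
\[
H = \langle F \times F,\ s \mid [s,(x_i,x_i)] = [s,(r_j,1)] = 1 \text{ for all } i,j \rangle .
\]
This group is finitely presented. For $w \in F$ set $\hat w = [s,(w,1)] \in H$. If $w \in S_0$, then $(w,1) \in M$ and so $\hat w = 1$.

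\subsection{From finite quotients to smooth actions}

\begin{proposition}\label{p:separate}
If $w \in S_1$, there is a homomorphism $H \to \Diff_c(\R^4)$ under which $\hat w$ has non-trivial image.
\end{proposition}
\begin{proof}
Let $E$ be a finite quotient of $Q$ in which $w \neq 1$. Inside the open unit disc $D \subset \R^2$, choose disjoint closed round discs $D_e$ of equal radius, indexed by $e \in E$. For each generator $x_i$, choose an isotopy $f_{i,t}$, $t \in [0,1]$, of $\R^2$, compactly supported in $D$, such that $f_{i,0}$ is the identity and $f_{i,1}$ maps each $D_e$ to $D_{x_ie}$ by a translation. Such an isotopy exists when the discs are small, because the configuration space of $|E|$ points in $D$ is connected.

Let $\beta : \R^2 \to [0,1]$ be smooth, compactly supported and equal to $1$ on $D$. Define diffeomorphisms of $\R^2 \times \R^2$ by
\[
g_i(p,q) = ( f_{i,\beta(q)}(p),\ q ), \qquad h_i(p,q) = ( p,\ f_{i,\beta(p)}(q) ).
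\]
Replacing $\beta$ by $t\beta$ shows that they lie in $\Diff_c(\R^4)$.

We claim that $g_i$ commutes with $h_j$ for all $i,j$. Both maps preserve each of the four products of $D$ and its complement $D'$. On $D \times D$ they are $f_{i,1} \times 1$ and $1 \times f_{j,1}$, which commute. On $D \times D'$ and $D' \times D'$ the map $h_j$ is the identity, and on $D' \times D$ the map $g_i$ is the identity. This proves the claim. Hence $(x_i,1) \mapsto g_i$, $(1,x_i) \mapsto h_i$ defines an action of $F \times F$. In this action $(u,v)$ maps $D_e \times D_{e'}$ to $D_{ue} \times D_{ve'}$ by a translation.

Choose a non-trivial element of $\Diff_c$ of the interior of $D_1 \times D_1$. Let $s$ act as its translate on each of the boxes $D_e \times D_e$, and as the identity elsewhere. If $(u,v) \in M$, then $u = v$ in $E$. So $(u,v)$ permutes these boxes by translations, and commutes with $s$. We therefore have an action of $H$. On the other hand, $(w,1)$ maps $D_e \times D_e$ to $D_{we} \times D_e$, and $we \neq e$. So $(w,1)$ moves the support of $s$ off itself, and does not commute with $s$.
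\end{proof}

\subsection{Products of conjugates}

The following is a form of the standard displacement argument; compare \cite{bip}. We need the number of factors to be independent of $g$.

\begin{lemma}\label{l:conj}
Let $X$ be a closed connected manifold and $h \in \Diff_0(X)$. For all sufficiently large $N$, and for every $g \in \Diff_0(X)$ other than the identity, there are $a_j, a'_j \in \Diff_0(X)$ with
\begin{equation}\label{e:conj}
h = \prod_{j=1}^N (a_j\, g\, a_j^{-1})(a'_j\, g^{-1} a_j'^{-1}).
\end{equation}
The lower bound on $N$ depends only on $h$.
\end{lemma}
\begin{proof}
By fragmentation and Thurston's theorem that $\Diff_c(\R^n)$ is perfect \cite{thu}, \cite[Chapter 2]{ban}, we can write $h$ as a product of some number $N_0$ of commutators $[u,v]$, where in each commutator $u,v \in \Diff_c(U)$ for a coordinate ball $U$.

Consider one such commutator, and let $K \subset U$ be the union of the supports of $u$ and $v$. As $g$ is not the identity, some non-empty open set $V$ is disjoint from $g(V)$. Choose $c \in \Diff_0(X)$ with $c(K) \subset V$, and put $g' = c^{-1}gc$. Then $g'(K) \cap K = \emptyset$, so $g'u^{-1}g'^{-1}$ commutes with $u$ and $v$. It follows that
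\[
[u,v] = [[u,g'],v] = (ug'u^{-1})\,(g'^{-1}) \cdot (vg'v^{-1})\,(vu\,g'^{-1}u^{-1}v^{-1}).
\]
This is a product of two factors of the type in (\ref{e:conj}). So $N = 2N_0$ works, and we can increase $N$ by adding factors with $a_j = a'_j$.
\end{proof}

\section{Unsolvability for finitely presented groups}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $B = \langle b_1,\dots,b_m \mid R_1,\dots,R_n \rangle$, and choose diffeomorphisms $\tilde b_1,\dots,\tilde b_m$ representing $\rho(b_1),\dots,\rho(b_m)$. Each $R_i(\tilde b_1,\dots,\tilde b_m)$ lies in $\Diff_0(X)$. Fix an integer $N$ for which Lemma \ref{l:conj} applies to all $n$ of these diffeomorphisms.

For $w \in F$ we define a finitely presented group $G_w$. Its generators are those of $H$, the letters $b_1,\dots,b_m$, and new letters $a_{ij}, a'_{ij}$ for $1 \le i \le n$, $1 \le j \le N$. Its relations are those of $H$, together with
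\begin{equation}\label{e:loose}
R_i(b_1,\dots,b_m) = \prod_{j=1}^N (a_{ij}\, \hat w\, a_{ij}^{-1})(a'_{ij}\, \hat w^{-1} a_{ij}'^{-1}), \qquad 1 \le i \le n.
\end{equation}
Let $\pi_w : G_w \to B$ send $b_i$ to $b_i$ and all other generators to $1$. The presentation of $G_w$ and the map $\pi_w$ are computable from $w$.

Suppose that $w \in S_0$. Then $\hat w = 1$, so the relations of $B$ hold in $G_w$, and $\pi_w$ has a section. A lift of $\rho \circ \pi_w$ would give a lift of $\rho$, so there is none. Likewise, a smooth realisation of the action of $G_w$ on $H^2(X,\Z)$ would give one for $B$.

Suppose that $w \in S_1$. Using a coordinate chart, Proposition \ref{p:separate} gives a homomorphism $H \to \Diff_0(X)$ sending $\hat w$ to a non-trivial diffeomorphism $g$. Send $b_i$ to $\tilde b_i$. By Lemma \ref{l:conj} we can choose images in $\Diff_0(X)$ for the $a_{ij}$ and $a'_{ij}$ so that (\ref{e:loose}) holds. This defines a homomorphism $G_w \to \Diff^+(X)$. It lifts $\rho \circ \pi_w$, as one sees on the generators. In particular it realises the action of $G_w$ on $H^2(X,\Z)$.

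An algorithm of either kind in the statement would therefore define a recursive set containing $S_1$ and disjoint from $S_0$. This contradicts Theorem \ref{t:slo}.
\end{proof}

\begin{remark}
The first assertion of Theorem \ref{t:main} holds in every dimension $n \ge 4$. One uses $\R^2 \times \R^{n-2}$ in Proposition \ref{p:separate}, and the rest of the proof is unchanged.
\end{remark}

\section{Unsolvability for groups of isometries}\label{sec:faithful}

\subsection{Right-angled Artin groups acting on $4$-manifolds}

Recall that the model Dehn twist is a diffeomorphism of $T^*S^2$, supported in an arbitrarily small neighbourhood of the zero section, which commutes with the cotangent lifts of isometries of $S^2$ \cite{sei}. The twist about a sphere $S$ of square $-2$ acts on homology by the reflection $x \mapsto x + (x \cdot S)S$.

\begin{lemma}\label{l:raag}
Let $A$ be a finitely generated right-angled Artin group. For some $g \ge 1$, there is a smooth orientation preserving action of $A \times \Z_2$ on $Y = \# g(S^2 \times S^2)$ with the following properties, where $\iota$ generates $\Z_2$:
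\begin{itemize}
\item[(i)] $A$ acts faithfully on $H^2(Y,\Z)$, and $\iota_* = -1$.
\item[(ii)] The fixed set of $\iota$ is a surface, and $A$ acts trivially on a neighbourhood of some point of this surface.
\end{itemize}
\end{lemma}
\begin{proof}
We may replace $A$ by $A * \Z$. Let $C$ be the right-angled Coxeter group with two generators $s_v,s'_v$ for each vertex $v$ of the graph defining $A$, in which two distinct generators commute exactly when they belong to adjacent vertices. This is a graph product of infinite dihedral groups. The homomorphism $A \to C$, $v \mapsto s_vs'_v$, is injective by the normal form theorem for graph products \cite{hw}.

{\em A plumbing.} Take a copy of $T^*S^2$ for each generator of $C$, with the involution $\iota$ given by the cotangent lift of reflection in the equator. Near a point of the equator there are cotangent coordinates in which
\[
\iota(q_1,q_2,p_1,p_2) = (q_1,-q_2,p_1,-p_2).
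\]
For each pair of non-commuting generators, plumb the two disc bundles together at two points of the equators, using the map $(q,p) \mapsto (p,-q)$. This map is symplectic and commutes with $\iota$. Replacing $q_2,p_2$ by their negatives in one of the charts changes the sign of the intersection point, so we can make all intersections positive.

The result is a compact symplectic manifold $P$ with a symplectic involution $\iota$. It is connected, because of the free factor $\Z$. The fixed set of $\iota$ is a symplectic surface, hence orientable. The zero sections form a basis of $H_2(P)$, and $\iota$ acts on $H_2(P)$ as $-1$. The group $\pi_1(P)$ is free and is carried by the union of the equators, so $\iota$ acts trivially on $H_1(P)$.

The zero sections have square $-2$. Two of them are disjoint if the corresponding generators commute, and have intersection number $2$ otherwise. The reflections in these classes therefore give the geometric representation of $C$, which is faithful by Tits' theorem \cite[V.4.4]{bou}. Let $v \in A$ act as the product of the Dehn twists corresponding to $s_v$ and $s'_v$. Twists about disjoint spheres commute, so this defines an action of $A$. It is supported in the interior of $P$, commutes with $\iota$, and is faithful on $H_2(P)$.

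{\em Closing up.} Since $P$ is a regular neighbourhood of a $2$-complex, $\pi_1(\partial P) \to \pi_1(P)$ is onto. Choose loops $\ell_1,\dots,\ell_r$ in $\partial P$ representing a free basis of $\pi_1(P)$ up to conjugacy. By general position we may assume that the $2r$ loops $\ell_i, \iota\ell_i$ are embedded and disjoint. Attach $2$-handles along them, with framings exchanged by $\iota$. We obtain a simply-connected manifold $W$ with connected boundary. The involution extends to $W$ with no new fixed points. In the exact sequence
\[
0 \to H_2(P) \to H_2(W) \to H_2(W,P) \to H_1(P) \to 0,
\]
the kernel of the last non-zero map is spanned by the differences of paired handles. Hence $\iota$ acts as $-1$ on $H_2(W,\Q)$, and by duality on $H_2(W,\partial W,\Q)$.

Let $Y_0$ be the double of $W$, with the doubled involution, and let $A$ act trivially outside the first copy of $P$. Then $Y_0$ is simply-connected and has signature zero. The exact sequence of $(Y_0,W)$ shows that $\iota_* = -1$. Since $Y_0$ retracts onto $W$, the group $H_2(P)$ injects into $H_2(Y_0)$, and $A$ acts faithfully on $H_2(Y_0)$. Property (ii) holds at any fixed point in the second half of the double.

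The fixed surface $\Sigma$ of $\iota$ in $Y_0$ is orientable. Its integral class is $\iota$-invariant, hence zero. By Arnold's lemma \cite{arn}, $x \cdot \iota_*x \equiv x \cdot [\Sigma] \pmod 2$ for all $x$, so the intersection form of $Y_0$ is even. By Wall's stabilisation theorem \cite{wall2}, $Y_0$ becomes diffeomorphic to some $\# g(S^2 \times S^2)$ after connected sum with enough copies of $S^2 \times S^2$. We form these sums equivariantly, at fixed points where $A$ acts trivially. On each new summand $\CP^1 \times \CP^1$ we let $\iota$ be complex conjugation, which acts as $-1$ on $H^2$. This gives $Y$.
\end{proof}

\subsection{A free product construction}

Bridson \cite{bri} proved that there is a right-angled Artin group $A_0$ with a finitely presented subgroup $M_0$ whose membership problem is unsolvable. From now on we set $A = A_0 * F_2$, where $F_2$ is free of rank two. We let $Y$ and $g$ be given by Lemma \ref{l:raag} for this group.

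\begin{proposition}\label{p:transfer}
Let $X$ be a closed oriented smooth $4$-manifold with a smooth orientation preserving action of $A$ which is faithful on $H^2(X,\Z)$. Let $B \subset \Aut(H^2(X,\Z))$ be a finitely presented subgroup whose elements are induced by diffeomorphisms. Assume that $B$ commutes with the image of $A$ and meets it trivially. Then from a word $u$ in the generators of $A_0$ one can compute generators for a finitely presented subgroup $G_u \subset A \times B \subset \Aut(H^2(X,\Z))$ such that:
\begin{itemize}
\item[(i)] if $u \in M_0$, then $G_u$ contains $B$;
\item[(ii)] if $u \notin M_0$, then $G_u$ is smoothly realisable.
\end{itemize}
\end{proposition}
\begin{proof}
Let $b_1,\dots,b_m$ generate $B$, and let $t_1,\dots,t_m \in F_2$ be a basis of a free subgroup $T$. Define
\[
G_u = \langle M_0,\ t_1,\dots,t_m,\ ut_1u^{-1}b_1,\dots,ut_mu^{-1}b_m \rangle .
\]
If $u \in M_0$, then $G_u = (M_0 * T) \times B$, which is finitely presented and contains $B$.

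Suppose that $u \notin M_0$. Let $T'$ be free on $t'_1,\dots,t'_m$. Consider the surjection $M_0 * T * T' \to G_u$ which is the inclusion on $M_0$ and $T$, and sends $t'_i$ to $ut_iu^{-1}b_i$. We claim that its composition with the projection to $A_0 * T \subset A$ is injective.

The kernel of the retraction $A_0 * T \to A_0$ is the free product of the groups $aTa^{-1}$, $a \in A_0$. The kernel of $M_0 * T * T' \to M_0$ is the free product of the groups $aTa^{-1}$ and $aT'a^{-1}$, $a \in M_0$. Our map sends these factors isomorphically to the factors indexed by $a$ and $au$ respectively. Since $M_0 \cap M_0u = \emptyset$, it is injective on the kernels. It is also injective on the quotients, which proves the claim.

Thus $G_u \cong M_0 * T * T'$ is finitely presented. To realise it, let $M_0 * T$ act through $A$, and send each free generator $t'_i$ to any diffeomorphism inducing $ut_iu^{-1}b_i$.
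\end{proof}

To verify the hypothesis on $B$ we use a theorem of Wall \cite[Theorem 2]{wall}: if $X = N \# (S^2 \times S^2)$, where $N$ is closed, smooth, simply-connected and indefinite, then every isometry of $H^2(X,\Z)$ is induced by a diffeomorphism.

\section{Some applications}\label{sec:appl}

\subsection{The $K3$ surface}

\begin{proof}[Proof of Theorem \ref{t:k3}(i)]
Baraglia and Konno \cite{bk} construct an involution $f$ of $H^2(K3,\Z)$ which is induced by a continuous involution and by an element of order two in $\pi_0(\Diff^+(K3))$, but by no smooth involution. Apply Theorem \ref{t:main} with $B = \Z_2$. Any homomorphism to $\{1,f\}$ is realised continuously by composing it with the given action of $\Z_2$.
\end{proof}

For part (ii) we use a fibre product twisted by a central extension. The idea is related to Gordon's proof that the second homology of a finitely presented group cannot be computed \cite{gor}. In this subsection $Q = \langle x_1,\dots,x_k \mid r_1,\dots,r_l \rangle$ denotes a torsion-free finitely presented group with unsolvable word problem \cite{cm}, and $F$ is free on $x_1,\dots,x_k,y$. For a word $w$ in the $x_i$, let $N_w \subset F \times F \times \Z$ be generated by
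\[
(x_i,x_i,0), \quad (y,y,0), \quad (r_j,1,0), \quad ([y,w],1,1).
\]

\begin{lemma}\label{l:central}
If $w = 1$ in $Q$, then $N_w$ contains $1 \times 1 \times \Z$. Otherwise $N_w$ meets this subgroup trivially.
\end{lemma}
\begin{proof}
If $w = 1$ in $Q$, then $[y,w]$ lies in the normal closure of the $r_j$ in $F$. So $([y,w],1,0) \in N_w$, and hence $(1,1,1) \in N_w$.

Otherwise $w$ has infinite order. Let $\langle c \rangle$ be infinite cyclic. Then $w \mapsto wc$, $c \mapsto c$ is an automorphism of $\langle w,c \rangle \cong \Z^2 \subset Q \times \langle c \rangle$. Let $\tilde Q$ be the associated HNN extension of $Q \times \langle c \rangle$, with stable letter $y$. In $\tilde Q$ the element $c = [y,w]$ is central and has infinite order. Let $\theta : F \to \tilde Q$ be the natural map. The triples $(u,v,n)$ with $\theta(u) = \theta(v)c^n$ form a subgroup. It contains $N_w$ and meets $1 \times 1 \times \Z$ trivially.
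\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k3}(ii)]
View $X$ as the Kummer resolution of $(T^2 \times T^2)/\{\pm 1\}$. As in \cite{fl2}, we obtain diffeomorphisms of $X$ by modifying linear maps of the torus.

Embed $F$ in the free subgroup of $SL_2(\Z)$ generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Each generator of $F$ fixes the four $2$-torsion points of $T^2$. We isotope it, through diffeomorphisms commuting with $-1$, to be the identity near these points. This can be done by joining its derivative to the identity in $SL_2(\R)$, and cutting off the resulting time-dependent linear vector field by an even function. Since $F$ is free, we obtain an action of $F$ on $T^2$.

The product action of $F \times F$ on $T^2 \times T^2$ commutes with $-1$ and is trivial near the sixteen $2$-torsion points. It therefore induces a smooth action $\phi$ on $X$ which is trivial near the exceptional spheres. Let $\tau$ be a Dehn twist about one of these spheres, with support so small that it commutes with $\phi$. Then $F \times F \times \Z$ acts smoothly on $X$ by $(u,v,n) \mapsto \phi(u,v)\tau^n$.

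We have $H_2(X,\Q) = H_2(T^2 \times T^2,\Q) \oplus \Q^{16}$. The element $(u,v,n)$ acts on the summand $H_1(T^2,\Q) \otimes H_1(T^2,\Q)$ as $u \otimes v$, and on $\Q^{16}$ as the $n$-th power of a reflection. As $-1 \notin F$, the kernel of the action on $H_2(X,\Z)$ is $1 \times 1 \times 2\Z$.

Let $G_w$ be the image of $N_w$ in $\Aut(H^2(X,\Z))$. Its generators are computable from $w$. If $w \neq 1$ in $Q$, then $N_w \to G_w$ is an isomorphism by Lemma \ref{l:central}, so $G_w$ is smoothly realisable. If $w = 1$ in $Q$, then $G_w$ contains the involution $\tau_*$. A diffeomorphism inducing $\tau_*$ is topologically isotopic to $\tau$ \cite{qui}, and no such diffeomorphism has finite order \cite{fl,kon}. So $G_w$ is not smoothly realisable. An algorithm for realisability would thus solve the word problem in $Q$.
\end{proof}

\subsection{Continuously realisable groups}

We use the following obstruction of Baraglia \cite[Propositions 3.1 and 7.1]{bar}: on a closed, smooth, simply-connected spin $4$-manifold of negative signature, no smooth involution acts as $-1$ on a maximal positive definite subspace of $H^2$.

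\begin{proof}[Proof of Theorem \ref{t:top}]
Start with the action of $A \times \Z_2$ on $Y = \# g(S^2 \times S^2)$. At fixed points of $\iota$ where $A$ acts trivially, take the equivariant connected sum with $a-g$ further copies of $\CP^1 \times \CP^1$, each with complex conjugation. As in \cite{bar}, attach $2b$ copies of $-E_8$ along $b$ free orbits of $\iota$, which we also choose where $A$ acts trivially. This gives a continuous action of $A \times \Z_2$ on $X = Y \# Z$, where $Z = \#(a-g)(S^2 \times S^2) \# 2b(-E_8)$.

Let $\alpha$ be the isometry induced by $\iota$. It is $-1$ on all the hyperbolic summands, so it is $-1$ on a maximal positive definite subspace. Hence $B = \langle \alpha \rangle$ is not smoothly realisable for any smooth structure on $X$. The group $B$ commutes with $A$. It meets $A$ trivially, because $A$ acts trivially on $H^2(Z,\Z)$ and $\alpha$ does not.

Since $a-g \ge 3b$, the manifold $Z$ has the same intersection form as $Z' = \#(a-g-3b)(S^2 \times S^2) \# b(K3)$. By Freedman's theorem \cite{fre}, there is a homeomorphism from $X$ to $Y \# Z'$ which induces the identity on $H^2(Y,\Z)$ and takes $H^2(Z,\Z)$ to $H^2(Z',\Z)$. The manifold $Y \# Z'$ is the smooth structure in the statement. The group $A$ acts smoothly on it, trivially on the summand $Z'$, and induces the same action on $H^2$ as before. By Wall's theorem every isometry is induced by a diffeomorphism.

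Now apply Proposition \ref{p:transfer}, and let $G_n = G_{u_n}$, where $u_1,u_2,\dots$ lists the words in the generators of $A_0$. This gives (i). The group $G_n$ is smoothly realisable if $u_n \notin M_0$. If $u_n \in M_0$ it contains $B$, and so is not smoothly realisable for any smooth structure. This gives (ii). Finally every $G_n$ lies in the continuously realisable group $A \times B$, which gives (iii).
\end{proof}

\subsection{Torsion-free groups}

Here we need the families obstruction \cite[Theorem 1.1(1)]{bar}, which for simply-connected fibres reads as follows. Let $\mathbb{X} \to K$ be a smooth fibrewise oriented family with fibre $X$, over a closed manifold of dimension $d = b^+(X) > 0$. Suppose that $c \in H^2(X,\Z)$ is a monodromy invariant characteristic class, and that $c^2 - \sigma(X)$ is positive and congruent to $8$ modulo $16$. Then $w_d(H^+) = 0$, where $H^+ \to K$ is a maximal positive definite subbundle of the flat bundle of second cohomology groups.

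We apply this over a flat manifold. Let $B_d$ be the group of isometries of $\R^d$ generated by $b_1,\dots,b_d$, where $b_i$ adds $1$ to the coordinate $x_i$ and, if $i < d$, changes the sign of $x_{i+1}$. Let $\chi_i : B_d \to \Z_2$ send $b$ to the parity of the $i$-th coordinate of $b(0)$. This is a homomorphism, and for $i<d$ the linear part of $b$ multiplies $x_{i+1}$ by $(-1)^{\chi_i(b)}$.

\begin{lemma}\label{l:bott}
The quotient $K_d = \R^d/B_d$ is a closed manifold with fundamental group $B_d$, and $\chi_d^d \neq 0$ in $H^d(K_d,\Z_2)$.
\end{lemma}
\begin{proof}
We have $b_ib_{i+1}b_i^{-1} = b_{i+1}^{-1}$, and $b_i$ commutes with $b_j$ for $|i-j| > 1$. So every element has the form $b_1^{n_1} \cdots b_d^{n_d}$. If $n_i$ is the first non-zero exponent, this element adds $n_i$ to $x_i$. Hence the action is free. The group is discrete and contains the translations $b_i^2$, so the quotient is closed.

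Forgetting $x_d$ makes $K_d$ a circle bundle over $K_{d-1}$. The hyperplanes $x_d \in \frac12 + \Z$ project to a section of this bundle. The section is Poincar\'e dual to $\chi_d$, and its normal bundle has $w_1 = \chi_{d-1}$. Therefore $\langle \chi_d^d,[K_d] \rangle = \langle \chi_{d-1}^{d-1},[K_{d-1}] \rangle$. The result follows by induction from $K_1 = S^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tf}]
Let $d = g+1$, choose an odd integer $j \ge d$, and set
\[
X = Y \# \CP^2 \# (8j+2)\overline{\CP^2} \cong \# d\,\CP^2 \# (d+8j+1)\overline{\CP^2}.
\]
The group $A$ acts smoothly on $X$, trivially outside the summand $Y$. By the classification of indefinite unimodular forms,
\[
H^2(X,\Z) = H^2(Y,\Z) \oplus L \oplus \Z c, \qquad L = \Z e \oplus \Z f \oplus \Lambda .
\]
Here $c^2 = -1$, $e^2 = f^2 = 0$, $e \cdot f = 1$, and $\Lambda$ is the sum of $j$ negative definite $E_8$ lattices. The class $c$ is characteristic, and $c^2 - \sigma(X) = 8j \equiv 8 \pmod{16}$.

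The group $\Lambda \rtimes \Aut(\Lambda)$ embeds in $\Aut(L)$. The factor $\Aut(\Lambda)$ fixes $e$ and $f$, and $v \in \Lambda$ acts by
\[
e \mapsto e, \qquad x \mapsto x - (x \cdot v)e \quad (x \in \Lambda), \qquad f \mapsto f + v - \tfrac12 v^2 e .
\]
These isometries fix $e$, so they preserve each component of the positive cone of $L \otimes \R$. Choose a root $v_i$ in the $i$-th summand of $\Lambda$. We embed $B_d$ in $\Lambda \rtimes \Aut(\Lambda)$ by letting $b_i$ translate by $v_i$ and, if $i < d$, act as $-1$ on the $(i+1)$-th summand. On the span of $v_1,\dots,v_d$ this is the defining action of $B_d$.

Write $\chi = \chi_d$. Let $b \in B_d$ act on $H^2(X,\Z)$ as $(-1)^{\chi(b)}$ on $H^2(Y,\Z)$, as $(-1)^{\chi(b)}b$ on $L$, and trivially on $c$. If $b$ acts trivially on $L$, then it preserves the components of the positive cone, so $\chi(b) = 0$ and then $b = 1$. Thus we obtain a subgroup $B \cong B_d$ which commutes with $A$ and meets it trivially.

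Suppose that $B$ is smoothly realisable for some smooth structure on $X$. Form the family $X \times_B \R^d \to K_d$. Its bundle $H^+$ is a sum of $g$ line bundles coming from $H^2(Y,\R)$ and one coming from $L \otimes \R$. Each has $w_1 = \chi$. For the last one, this is because $b$ exchanges the components of the positive cone exactly when $\chi(b) = 1$. So $w_d(H^+) = \chi^d$, which is non-zero by Lemma \ref{l:bott}. This contradicts the families obstruction.

By Wall's theorem every isometry is induced by a diffeomorphism of $X$. Proposition \ref{p:transfer} now gives groups $G_n$ satisfying (i) and (ii), exactly as in the proof of Theorem \ref{t:top}. They lie in $A \times B$, which is torsion-free.
\end{proof}

\section{Lattices of rank two acting on $K3$}\label{sec:lattice}

Let $V$ be the space of real $2 \times 2$ matrices, with the determinant as quadratic form. The group $SL_2(\R) \times SL_2(\R)$ acts on $V$ by $(g,h) \cdot m = gmh^{-1}$, with image $SO(V)^0$. The induced action on $\mathbb{P}(V) = \RP^3$ factors through $\mathcal{G} = PSL_2(\R) \times PSL_2(\R)$. The main point is that the singularity $V/\{\pm 1\}$ has a $\mathcal{G}$-equivariant resolution in the topological category.

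\begin{lemma}\label{l:fill}
The action of $\mathcal{G}$ on $\mathbb{P}(V)$ extends to a continuous action on a disc bundle $W$ over $S^2$ with Euler number $\pm 2$ and boundary $\mathbb{P}(V)$.
\end{lemma}
\begin{proof}
Let $N_\pm \subset \mathbb{P}(V)$ be the invariant subsets on which $\pm\det \ge 0$. Their common boundary $T$ consists of the rank one matrices. Taking the image and the kernel identifies $T$ equivariantly with $\RP^1 \times \RP^1$.

Identify $\R^2$ with $\mathbb{C}$ and write $m(x) = zx + w\bar x$, so that $\det m = |z|^2 - |w|^2$. Then $N_+$ is a solid torus with coordinates $(z^2/|z|^2,\, w/z) \in S^1 \times D^2$, and similarly for $N_-$. If $z = e^{ia}$ and $w = e^{ib}$, then
\[
m(x) = 2e^{i(a+b)/2}\,\mathrm{Re}\big(e^{i(a-b)/2}x\big).
\]
So the image of $m$ has angle $(a+b)/2$, and its kernel has angle $(\pi+b-a)/2$. Increasing $b$ or $a$ by $2\pi$ shows that the meridians of $N_+$ and $N_-$ represent $(1,1)$ and $(1,-1)$ in $H_1(\RP^1 \times \RP^1)$.

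There is a third solid torus with a $\mathcal{G}$-action and boundary $T$, namely $N_0 = \overline{\mathbb{H}}{}^2 \times \RP^1$, where $\overline{\mathbb{H}}{}^2$ is the compactified hyperbolic plane. Its meridian $(1,0)$ has intersection number $\pm 1$ with each of the other two. Hence $S_\pm = N_\pm \cup_T N_0$ are $3$-spheres, and $\mathcal{G}$ acts on the cones $C(S_\pm)$, which are $4$-balls. Define
\[
W = C(S_+) \cup_{N_0} C(S_-).
\]
This is a $4$-manifold with a continuous $\mathcal{G}$-action, and its boundary is $N_+ \cup_T N_- = \mathbb{P}(V)$. The solid torus $N_0$ is unknotted in both $S_+$ and $S_-$. So $W$ is a $4$-ball with a $2$-handle attached along an unknot, that is, a disc bundle over $S^2$. Its Euler number is $\pm 2$, because its boundary is $\RP^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Identify $(\R^4,q)$ with $(V,\det)$, so that $\Gamma \subset \mathcal{G}$. Let $\hat T$ be obtained from $T^4 = \R^4/\Z^4$ by replacing each $2$-torsion point with its sphere of directions. The group $SO(q,\Z)$ acts on $\hat T$, and $-1$ acts freely. So $\Gamma$ acts on the manifold $X_0 = \hat T/\{\pm 1\}$. The boundary of $X_0$ is $T^4[2] \times \mathbb{P}(V)$, where $T^4[2]$ is the set of $2$-torsion points, and $\Gamma$ acts on it diagonally. By Lemma \ref{l:fill}, the action extends continuously to the closed manifold
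\[
X = X_0 \cup (T^4[2] \times W).
\]

The sixteen copies of $W$ are attached in the same way, so we can orient $T^4$ so that all of them have Euler number $-2$. Every orientation preserving homeomorphism of $\RP^3$ is isotopic to the identity \cite{bon}. Hence $X$ is homeomorphic to the Kummer resolution of $T^4/\{\pm 1\}$, which is $K3$.

Since $\RP^3$ is a rational homology sphere, the equivariant restriction map
\[
H^2(X,\Q) \to H^2(X_0,\Q) \cong \wedge^2(\Q^4)^*
\]
is onto. The only elements of $SL_4(\Z)$ acting trivially on $\wedge^2(\Q^4)^*$ are $\pm 1$. So $\Gamma$ acts faithfully on $H^2(X,\Z)$.
\end{proof}

\end{document}
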